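# The $p$-adic regulator, finiteness results and the Tate conjecture for arithmetic schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saito and Sato related the Bloch–Kato conjecture on the $p$-adic regulator of $\mathrm{CH}^2(X,1)$ to two finiteness statements. They assumed $p\ge5$ and semistable reduction above $p$. For the converse they also assumed normal crossings and the Tate conjecture for the closed fibres. We remove all conditions on $p$ and on the reduction type, and we need no regular model. We then show that the Tate conjecture is necessary. For a surface, considered over all finite extensions of its base field, the regulator conjecture is equivalent to the two finiteness statements together with the Tate conjecture for the reductions. In particular, the regulator conjecture for a single prime $p$ implies the Tate conjecture for divisors over all finite fields.

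## 1. Introduction

Throughout, $X$ is a smooth projective geometrically connected variety of dimension $d\ge1$ over a number field $k$, with function field $K$, and $p$ is a prime. Put
$$\Lambda=\mathbb Q_p/\mathbb Z_p,\qquad V=H^2(\overline X,\mathbb Q_p(2)),\qquad A=H^2(\overline X,\Lambda(2)).$$
Bloch and Kato [BK, Conjecture 5.3] predict that the regulator maps $\mathrm{CH}^2(X,1)\otimes\mathbb Q_p$ onto $H^1_g(k,V)$. By [SS, Remark 3.2.4] this implies the following condition.

> **H1\*:** *The image of $\mathrm{reg}:\mathrm{CH}^2(X,1)\otimes\Lambda\to H^1(k,A)$ is $H^1_g(k,A)_{\rm Div}$.*

A *vertical valuation* of $K$ is one defined by a generic point $y$ of a closed fibre of some normal model of $K$ over $\mathfrak o_k$. We fix a set $\mathscr V$ of such valuations in one of two ways.

- **(R)** $\mathscr V$ consists of the generic points of the closed fibres of a regular proper flat model of $X$. Nothing is assumed about these fibres.
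- **(A)** $\mathscr V$ consists of all vertical valuations. No model is needed.

Let $H^3_{\rm ur}(K,X)$ be the group of elements in the image of $H^3(X,\Lambda(2))\to H^3(K,\Lambda(2))$ that are unramified at every $y\in\mathscr V$ (see §2.2). Consider three more conditions.

> **F1:** *$\mathrm{CH}^2(X)\{p\}$ is finite.*
>
> **F2:** *$H^3_{\rm ur}(K,X)$ is finite.*
>
> **T:** *For every $y\in\mathscr V$, the unramified Brauer group of the residue field $\kappa(y)$ contains no copy of $\Lambda$.*

If $\kappa(y)$ has a smooth proper model $Z$, then the condition at $y$ is the Tate conjecture for divisors on $Z$ [Mi]. In general it follows from that conjecture for a smooth alteration.

Building on work of Langer and Saito [LS], Saito and Sato proved the following.

**Fact 1.1** ([SS, Theorem 1.2]). *In case* (R), *assume that $p\ge5$ and that the model has good or semistable reduction above $p$. Then* **H1\*** *implies* **F1** *and* **F2**. *The converse holds if all reduced closed fibres have simple normal crossings and* **T** *holds.*

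Our first result removes the restrictions on $p$ and on the model.

**Theorem 1.2.** *Let $p$ be any prime. In both cases* (R) *and* (A):

1. **H1\*** *implies* **F1**, **F2**, *and the Tate conjecture for divisors on all but finitely many closed fibres.*
2. **F1**, **F2** *and* **T** *imply* **H1\***.

Both parts follow from an unconditional formula for the defect in **H1\*** (Theorem 4.1). For example, **F2** holds for every $p$ and every regular model when $H^2(X,\mathscr O_X)=0$, by [SS, Fact 1.1].

One would like an equivalence with no side hypothesis. We obtain one by showing that **T** is itself a consequence of the regulator conjecture.

**Theorem 1.3.** *Let $p$ be any prime.*

1. *If $X$ is a surface, the following are equivalent:*
   - (a) **H1\*** *holds for $X_{k'}$ for every finite extension $k'/k$;*
   - (b) **F1**, **F2** *and* **T** *hold in case* (A) *for $X_{k'}$ for every finite extension $k'/k$.*
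2. *In any dimension,* (a) *implies the Tate conjecture for divisors on every smooth projective reduction of $X$ at a place $v\nmid p$.*

**Corollary 1.4.** *Fix one prime $p$.*

1. *If* **H1\*** *holds for all surfaces over number fields, then the Tate conjecture for divisors holds for all smooth projective varieties over all finite fields.*
2. **H1\*** *holds for all $X$ over all number fields if and only if* **F1** *and* **F2** *hold for all of them in case* (A) *and the Tate conjecture for divisors holds over finite fields.*

We do not show that **H1\*** over the single field $k$ implies **T** at every place. From that hypothesis we get only almost all places.

We use the framework of [SS] for comparing $H^3(X,\Lambda(2))$ with Selmer groups. The relation between $H^1_g/H^1_f$ and Tate classes goes back to [BK] and [LS]. In the semistable case, the primes $2$ and $3$ are reached through known results on syntomic cohomology, a possibility indicated in [SS, Remark 2.2.4]. Arbitrary reduction requires two further points. First, the condition $H^1_g$ can be tested at a single valuation, by Hodge–Tate theory. Second, the residues of classes coming from $H^2(k_v,H^1(\overline X,\mathbb Q_p(2)))$ have a rational structure independent of $p$.

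Theorem 1.3 rests on the vanishing of a Bloch–Kato Selmer group after a suitable twist (Key Lemma 5.1). Its proof is in the spirit of the twisting arguments of Mazur–Rubin [MR], the tame height pairings of Mazur–Tate [MT], and the horizontal Iwasawa theory of Kriz–Nordentoft [KN]. It needs no assumption on the image of Galois.

Section 2 collects known facts, and §3 treats local fields. Theorem 1.2 is proved in §4. In §5 we reduce Theorem 1.3 and Corollary 1.4 to the key lemma, which is proved in §6.

## Notation

For an abelian group $M$, we write $M\{p\}$ for its $p$-primary torsion, $M_{\rm Div}$ for its maximal divisible subgroup, and $V_pM=\mathrm{Hom}(\mathbb Q_p,M\{p\})$. For a $p$-primary torsion group, $\operatorname{crk}M$ is its corank if $M$ is cofinitely generated, and $\infty$ otherwise. It is additive in short exact sequences, and it is zero exactly for finite groups.

Cohomology is étale, and is continuous for $p$-adic coefficients. We abbreviate $H^i(r)=H^i(\overline X,\mathbb Q_p(r))$. For a Galois representation $\Pi$ we put $\Pi^\vee=\Pi^*(1)$. By hard Lefschetz,
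$$W:=V^\vee\simeq H^2(1).$$
The Hochschild–Serre filtration is denoted by $\mathrm{Fil}^\bullet$. The edge map from $\mathrm{Fil}^1H^3$ to $H^1(-,V)$ or $H^1(-,A)$ is denoted by $\psi$. With $\mathbb Q_p$-coefficients the spectral sequence degenerates, by Deligne's criterion.

## 2. Preliminaries

### 2.1. Galois cohomology

The local groups $H^1_e\subset H^1_f\subset H^1_g$ are those of [BK]. At places $v\nmid p$ we have $H^1_g=H^1$. The global group $H^1_g(k,\Pi)$ consists of the classes that are unramified almost everywhere and lie in $H^1_g$ at every finite place. We use three facts.

**(G1)** The image of $H^1_g(k,V)$ in $H^1(k,A)$ is $H^1_g(k,A)_{\rm Div}$ [SS, Lemma 2.4.1].

**(G2)** The representation $W$ is pure of weight $0$ at every finite place, in the sense of the weight-monodromy conjecture. For surfaces this follows from [RZ], [Mk], [Ts] and [dJ]. In general $H^2$ is a direct summand of the $H^2$ of a surface.

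If $\Pi$ is pure of weight $0$ at $v$, the Weil–Deligne representation of $\Pi^\vee$ has no invariants. Hence
$$H^1_f(k_v,\Pi)=H^1_g(k_v,\Pi),\qquad H^1_e(k_v,\Pi^\vee)=H^1_f(k_v,\Pi^\vee),$$
and the last group is zero if $v\nmid p$.

**(G3)** Let $\Pi$ be a geometric representation and $\Sigma$ a finite set of finite places. By Poitou–Tate duality, the cokernel of
$$H^1_g(k,\Pi)\longrightarrow\bigoplus_{v\in\Sigma}H^1_g(k_v,\Pi)/H^1_f(k_v,\Pi)$$
has dimension at most $\dim H^1_f(k,\Pi^\vee)$.

### 2.2. Residues

Let $y$ be a vertical valuation and let $x\in H^3(K,\Lambda(2))$.

If $\operatorname{char}\kappa(y)\ne p$, we call every $x$ *tame*. It has the usual residue $\partial_yx\in\mathrm{Br}(\kappa(y))\{p\}$.

If $\operatorname{char}\kappa(y)=p$, we call $x$ *tame* if it vanishes over the strict henselization $K_y^{sh}$. Since $\mathrm{cd}_p\,\kappa(y)\le1$, it then defines an element of $H^1(\kappa(y),K_2(K_y^{sh})\otimes\Lambda)$. The tame symbol sends this element to a residue
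$$\partial_yx\in H^1(\kappa(y),\kappa(y)_{\rm sep}^\times\otimes\Lambda)=\mathrm{Br}(\kappa(y))\{p\}.$$

In both cases $x$ is *unramified* if it is tame and $\partial_yx=0$. By the triangle defining the $p$-adic étale Tate twists [SS, §4.1, (S5)], this is the notion used in [SS].

For a finite extension of $K$, restriction and corestriction preserve tameness. The corresponding formulas for the tame symbol give
$$\partial_{y'}\circ\mathrm{res}=e(y'/y)\,\mathrm{res}\circ\partial_y,\qquad \partial_y\circ\mathrm{cor}=\sum_{y'\mid y}\mathrm{cor}\circ\partial_{y'}.\tag{2.1}$$

Let $\mathrm{Br}_{\rm nr}(\kappa(y))$ be the group of Brauer classes that extend to all divisorial valuation rings of $\kappa(y)$, and put
$$B_y=V_p\mathrm{Br}_{\rm nr}(\kappa(y)).$$
Thus **T** says that $B_y=0$ for all $y\in\mathscr V$. These spaces are preserved by restriction, which is injective on them, and by corestriction. By purity, $B_y=V_p\mathrm{Br}(Z)$ for any smooth proper model $Z$ of $\kappa(y)$.

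The vertical valuations of $K$ above $v$ are identified with those of $k_v(X)$. The completions are the same.

### 2.3. Syntomic cohomology

In this subsection $X$ is defined over a finite extension $F$ of $\mathbb Q_p$, and $j:X\hookrightarrow\mathscr X$ is a projective strictly semistable model. Consider
$$\alpha_r:H^3(\mathscr X,\tau_{\le r}Rj_*\mathbb Q_p(r))\longrightarrow H^3(X,\mathbb Q_p(r)).$$
The source is defined by taking the limit over finite coefficients and inverting $p$.

**Fact 2.1.** *For every $p$, the source of $\alpha_r$ has a filtration with graded pieces $H^a_{\rm st}(F,H^{3-a}(r))$. On these pieces $\alpha_r$ induces the natural maps to $H^a(F,H^{3-a}(r))$. Here $H^0_{\rm st}=H^0$, $H^1_{\rm st}=H^1_g$, and $H^2_{\rm st}(F,\Pi)$ is dual to $D_{\rm cris}(\Pi^\vee)^{\varphi=1}$.*

Indeed, the source is log syntomic cohomology, by [CN, Theorem 1.1] and [EN]. The syntomic descent spectral sequence is compatible with the Hochschild–Serre spectral sequence [NN, Theorem A], and it degenerates [DN]. The period maps used in these papers agree [Ni, Theorem 4.21].

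We need two consequences.

**(S1)** *The image of $\alpha_2$ contains $\psi^{-1}H^1_g(F,V)$.* The map $\alpha_2$ is injective for degree reasons. Also $\dim H^2_{\rm st}\ge\dim H^2$ by Tate duality. So $\alpha_2$ is bijective on $\mathrm{Fil}^2$, and the claim follows.

**(S2)** *The map $\alpha_1$ is injective, and its image meets $\mathrm{Fil}^1=H^1(F,H^2(1))$ in $H^1_g(F,H^2(1))$.* Indeed $D_{\rm cris}(V_p\mathrm{Alb}_X)^{\varphi=1}=0$ by weights. So both $H^2_{\rm st}$ and $H^2$ vanish for $H^1(1)$.

## 3. Residues over a local field

### 3.1. Statement of the results

In this section $X$ is defined over a finite extension $F$ of $\mathbb Q_\ell$, where $\ell=p$ is allowed. Put
$$\mathscr H=H^3(X,\mathbb Q_p(2))=V_pH^3(X,\Lambda(2)),\qquad \mathscr H_g=\psi^{-1}H^1_g(F,V)\subset\mathrm{Fil}^1\mathscr H.$$
An element $x\in\mathscr H$ is called tame, or unramified, if the whole image of $\mathbb Q_px$ in $H^3(X,\Lambda(2))$ is so. A tame element has a residue $\partial_yx\in V_p\mathrm{Br}(\kappa(y))$.

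**Theorem 3.1.**

1. *Let $y$ be any vertical valuation. An element of $\mathrm{Fil}^1\mathscr H$ is tame at $y$ if and only if it lies in $\mathscr H_g$.*
2. *Let $\mathscr H^\circ=\{x\in\mathscr H_g:\partial_yx\in B_y\text{ for all vertical }y\}$. Then $\mathscr H_g=\mathrm{Fil}^2\mathscr H\oplus\mathscr H^\circ$.*
3. *Let $\mathscr X$ be a regular proper flat model with closed fibre $Y$. If $x\in\mathscr H_g$ and $\partial_yx\in B_y$ for the generic points $y$ of $Y$, then $x\in\mathscr H^\circ$.*

By (2), $\psi$ identifies $\mathscr H^\circ$ with $H^1_g(F,V)$. So $\partial_y$ defines a map
$$\rho_y:H^1_g(F,V)\longrightarrow B_y.$$

**Proposition 3.2.** *Assume either that $d=2$, or that $\ell\ne p$ and $y$ is the generic point of the closed fibre of a smooth projective model. Then $\rho_y$ is surjective and vanishes on $H^1_f(F,V)$.*

We use alterations [dJ] in the following form. Given finitely many vertical valuations, there is a generically finite morphism $f:X'\to X$ with these properties:

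- $X'$ has a projective strictly semistable model over a finite extension of $F$;
- all strata of its closed fibre $Y'$ are geometrically connected;
- every extension of a given valuation is a generic point of $Y'$.

The maps $f^*$ and $f_*$ respect $\mathrm{Fil}^\bullet$ and $\mathscr H_g$, and $f_*f^*=\deg f$.

### 3.2. Proof of Theorem 3.1 (1)

There is nothing to prove unless $\ell=p$. Both conditions can be tested after applying $f^*$, by restriction and corestriction. So we may assume that $y$ is a generic point of the closed fibre of a strictly semistable model. Elements of $\mathscr H_g$ are then tame by (S1).

Conversely, let $x\in\mathrm{Fil}^1\mathscr H$ be tame at $y$. Since $\mathrm{Fil}^1D_{\rm dR}(V)=0$, the group $H^1_g(F,V)$ is the kernel of the dual exponential
$$H^1(F,V)\longrightarrow H^1(F,V\otimes\mathbb C_p)=H^0(X,\Omega^2)$$
[Ka, Chapter II, §1.2]. Let $\eta$ be the image of $\psi(x)$ under this map. We must show that $\eta=0$.

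Choose an irreducible affine formal neighbourhood of $y$ that is étale over a torus with coordinates $T_1,\dots,T_d$. Let $\mathscr U$ be its generic fibre. By [Sch, §§5–6], the pro-étale cohomology of $\mathscr U_{\mathbb C_p}$ is
$$H^b(\mathscr U_{\mathbb C_p},\widehat{\mathscr O}(2))=\Omega^b(\mathscr U)\,\widehat\otimes\,\mathbb C_p(2-b),$$
where $d\log T_i$ corresponds to the Kummer class $(T_i)$. Tate's computation of $H^*(F,\mathbb C_p(n))$ now gives
$$H^3(\mathscr U,\widehat{\mathscr O}(2))\simeq\Omega^2(\mathscr U).$$
This module has the basis
$$\log\chi_{\rm cyc}\cup(T_i)\cup(T_j)\qquad(i<j).\tag{3.1}$$
By functoriality of the Hochschild–Serre spectral sequence, the image of $x$ in it is $\eta|_{\mathscr U}$.

Let $\mathscr K$ be the completed strict henselization of $F(X)$ at $y$, and let $C_{\mathscr K}$ be its completed algebraic closure. The $T_i$ lift a $p$-basis of the residue field. By Hyodo's theorem [Hy, Theorem 1], the classes (3.1) form a $\mathscr K$-basis of $H^3(\mathscr K,C_{\mathscr K}(2))$. Since $\mathscr O(\mathscr U)\subset\mathscr K$, the group $H^3(\mathscr U,\widehat{\mathscr O}(2))$ injects into $H^3(\mathscr K,C_{\mathscr K}(2))$.

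Scale $x$ so that it is integral. The groups $H^2(\mathscr K,\mathbb Z/p^n(2))=K_2(\mathscr K)/p^n$ form a surjective system. Hence tameness shows that $x$ vanishes in every $H^3(\mathscr K,\mathbb Z/p^n(2))$, and then in $H^3(\mathscr K,\mathbb Z_p(2))$. Thus $\eta|_{\mathscr U}=0$, and so $\eta=0$. $\square$

### 3.3. The semistable case

For an abelian variety $B$ over $F$, put $\Xi(B)=\mathrm{Hom}(\mathbb G_m^{\rm an},B^{\rm an})\otimes\mathbb Q$. Raynaud's uniformization and the Weil conjectures give
$$\Xi(B)\otimes\mathbb Q_p=\mathrm{Hom}_{G_F}(\mathbb Q_p(1),V_pB)$$
for every $p$. By Tate duality, for any $X$ we therefore have
$$\mathrm{Fil}^2\mathscr H=H^2(F,H^1(2))=\Phi(X)\otimes\mathbb Q_p,\qquad \Phi(X):=\Xi(\mathrm{Alb}_X)^*.$$
This rational structure does not depend on $p$, and it is compatible with $f^*$.

Now let $\mathscr X$ be a projective strictly semistable model whose strata $Y_\sigma$ are geometrically connected. Let $\Gamma$ be the dual complex of its closed fibre $Y$, with vertices $i$ and edges $e$. Recall that $\Xi(\mathrm{Pic}^0_X)=H^1(\Gamma,\mathbb Q)$.

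Fix an ample line bundle $L$ on $\mathscr X$. Give the cochains of $\Gamma$ the inner product
$$\langle a,b\rangle=\sum_\sigma a_\sigma b_\sigma\deg_LY_\sigma.$$
A cochain is *harmonic* if it is killed by the coboundary $d$ and by its adjoint $d^*$.

**Lemma 3.3.** *There is a linear map $\omega:\mathscr H_g\to C^1(\Gamma,\mathbb Q_p)$ with the following properties.*

1. *$\partial_{Y_i}x\in V_p\mathrm{Br}(Y_i)$ if and only if $\omega(x)$ vanishes on all edges at $i$.*
2. *$\omega(x)$ is harmonic.*
3. *$\omega$ maps $\mathrm{Fil}^2\mathscr H$ isomorphically onto the harmonic cochains. Up to sign, this isomorphism comes from a map $\Phi(X)\to C^1(\Gamma,\mathbb Q)$ that does not depend on $p$.*

*Proof.* Let $\mathfrak T(r)$ be Sato's $p$-adic étale Tate twist [Sa], which is the ordinary twist if $\ell\neq p$. We take its cohomology with $\mathbb Q_p$-coefficients. Let
$$\delta:\mathscr H\to H^4_Y(\mathscr X,\mathfrak T(2))$$
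be the boundary map. We define a subspace $\mathscr R$ of the target, containing $\delta(\mathscr H_g)$, which fits into an exact sequence
$$\bigoplus_iH^2(Y_i,\mathbb Q_p(1))\to\mathscr R\to\bigoplus_eH^1(Y_e,\mathbb Q_p)\xrightarrow{\rm Gys}\bigoplus_iH^3(Y_i,\mathbb Q_p(1)).\tag{3.2}$$

If $\ell\ne p$, take $\mathscr R$ to be the whole group. The sequence comes from absolute purity. Triple intersections do not contribute, because $H^0(Y_\sigma,\mathbb Q_p(-1))=0$.

If $\ell=p$, take $\mathscr R=H^1(Y,\nu^1_Y)$, with $\nu^1_Y$ as in [Sa, §1.3]. It contains $\delta(\mathscr H_g)$ by (S1). The sequence comes from the exact sequence of sheaves
$$0\to\bigoplus_iW_n\Omega^1_{Y_i,\log}\to\nu^1_{Y,n}\to\bigoplus_e(\mathbb Z/p^n)_{Y_e}\to0.$$

Let $\theta$ be the unramified character sending Frobenius to $1$. By weights, $H^1(Y_e,\mathbb Q_p)=\mathbb Q_p\theta$. Define $\omega(x)$ by writing the image of $\delta x$ in (3.2) as $(\omega(x)_e\,\theta)_e$. We write $\omega_{ie}$ for the value of $\omega(x)$ on the edge $e$ oriented away from $i$.

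(1) The Brauer class $\partial_{Y_i}x$ has residue $\pm\omega_{ie}\theta$ along $Y_e$, and it is unramified elsewhere on $Y_i$.

(2) Restrict the Gysin map in (3.2) to curves in $Y_i$. This shows that
$$\sum_{e\ni i}\omega_{ie}Y_e\equiv0\quad\text{(numerically) on }Y_i.\tag{3.3}$$
Taking degrees gives $d^*\omega(x)=0$.

Let $e$ join $i$ and $i'$. Restrict the relations (3.3) for $i$ and $i'$ to $Y_e$ and subtract them. We have $\mathscr O(Y_i+Y_{i'})|_{Y_e}=\mathscr O(-\sum_\sigma Y_\sigma)$, where $\sigma$ runs over the triangles containing $e$. Hence
$$\sum_\sigma[\sigma:e]\,(d\omega(x))_\sigma\,Y_\sigma\equiv0\quad\text{on }Y_e.$$
Taking degrees gives $d^*d\,\omega(x)=0$. The operators are defined over $\mathbb Q$, where the inner product is positive definite. So $d\,\omega(x)=0$.

(3) For a cocycle $\gamma$ on $\Gamma$, viewed in $H^1(X,\mathbb Q_p)$, we claim that
$$\mathrm{tr}\big(x\cup\gamma\cup c_1(L)^{d-1}\big)=\pm\langle\omega(x),\gamma\rangle.\tag{3.4}$$
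Replacing $L$ by a power, or $F$ by an unramified extension, scales both sides equally. We may therefore cut $\mathscr X$ by $d-1$ sections of $L$ transversal to the strata, and assume $d=1$. Then the trace on $X$ is the composite of $\delta$ with the trace on $Y$ [Sa, §10]. The class $\gamma$ is the boundary of $(\gamma_e)$ in the sequence
$$0\to\mathbb Z/p^n\to\bigoplus_i(\mathbb Z/p^n)_{Y_i}\to\bigoplus_e(\mathbb Z/p^n)_{Y_e}\to0.$$
This sequence is dual to the one that gave (3.2), which proves (3.4).

For $x\in\mathrm{Fil}^2\mathscr H$, the left side of (3.4) is the pairing of $\Phi(X)$ with $\Xi(\mathrm{Pic}^0_X)$ given by the isogeny $L^{d-1}:\mathrm{Pic}^0_X\to\mathrm{Alb}_X$. It is perfect, rational and independent of $p$. Harmonic cochains also pair perfectly with $H^1(\Gamma,\mathbb Q)$. So (3) follows from (2) and (3.4). $\square$

### 3.4. Proof of Theorem 3.1 (2) and (3)

(2) Let $\mathscr Y$ be a finite set of vertical valuations, and choose $f$ adapted to it. Let $x\in\mathscr H_g$. By Lemma 3.3 we can write $f^*x=x_2+x'$, with $x_2\in\mathrm{Fil}^2$ and $\omega(x')=0$. Then
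$$(\deg f)\,x=f_*x_2+f_*x'.$$
By Lemma 3.3 (1) and (2.1), we have $\partial_yf_*x'\in B_y$ for all $y\in\mathscr Y$. Since $\mathscr H_g$ has finite dimension, $\mathscr H^\circ$ is cut out by the conditions at some finite set $\mathscr Y$. Hence $\mathscr H_g=\mathrm{Fil}^2\mathscr H+\mathscr H^\circ$.

If $x\in\mathrm{Fil}^2\mathscr H\cap\mathscr H^\circ$, then $\omega(f^*x)=0$, and so $x=0$.

(3) By (2) we may assume $x\in\mathrm{Fil}^2\mathscr H$, and we must show that $x=0$. Choose $f$ adapted to the generic points of $Y$, and let $I$ be the set of components of $Y'$ above them. Let $\lambda$ be the map on $\mathrm{Fil}^2\mathscr H$ given by the values of $\omega\circ f^*$ on the edges that meet $I$. Our element lies in its kernel, so it suffices to show that $\lambda$ is injective.

By Lemma 3.3 (3), $\lambda$ comes from a map on $\Phi(X)$ that does not depend on $p$. We may therefore change $p$ and assume $p\ne\ell$.

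Let $\lambda(x)=0$. Then $\partial_{Y'_i}f^*x\in V_p\mathrm{Br}(Y_i')$ for $i\in I$. The class $x$ vanishes over $F^{\rm ur}$, which has cohomological dimension $1$. So these residues vanish in $\mathrm{Br}(\overline{Y_i'})$. The kernel of $\mathrm{Br}(Y_i')\to\mathrm{Br}(\overline{Y_i'})$ is finite, so the residues are zero. Thus $x$ is unramified at the generic points of $Y$.

For $p\ne\ell$ and any regular proper flat model, the residue map
$$H^2(F,H^1(\overline X,\Lambda(2)))\to\bigoplus_{y\in Y^0}\mathrm{Br}(\kappa(y))$$
has finite kernel [SS, Lemma 6.1.2]. Hence $x=0$. $\square$

### 3.5. Proof of Proposition 3.2

First take the smooth case, with $\ell\ne p$. Then $H^1_f(F,V)=0$ by (G2). An element $b\in V_p\mathrm{Br}(Y)$ lifts to $t\in H^2(Y,\mathbb Q_p(1))=H^2(\mathscr X,\mathbb Q_p(1))$. The cup product of $t$ with the class of a uniformizer lies in $\mathrm{Fil}^1\mathscr H$ and has residue $\pm b$. It lies in $\mathscr H^\circ$ by Theorem 3.1 (3).

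Now let $d=2$. We first assume that $X$ has a model as in §3.3. Note that $\mathscr H=\mathrm{Fil}^1\mathscr H$, because $(V_p\mathrm{Alb}_X)^{G_F}=0$. By arithmetic duality [Sa, §10], the map $\delta$ is, up to sign, the transpose of
$$j^*:H^3(\mathscr X,\mathfrak T(1))\to H^3(X,\mathbb Q_p(1)).$$
The kernel of $j^*$ is spanned by the classes $\theta\cup c_1(\mathscr O(Y_{i'}))$. For $\ell\ne p$ this follows from absolute purity. For $\ell=p$ it follows from (S2) and the triangle
$$\mathfrak T(1)\to\tau_{\le1}Rj_*\mathbb Q_p(1)\to\bigoplus_{i'}(\mathbb Q_p)_{Y_{i'}}[-1].$$

Let $b\in V_p\mathrm{Br}(Y_i)$. The intersection form on $\mathrm{NS}(Y_i)_{\mathbb Q}$ is nondegenerate, so $b$ lifts to a class $t\in H^2(Y_i,\mathbb Q_p(1))$ orthogonal to all divisors. The Gysin image of $t$ annihilates $\operatorname{Ker}j^*$, so it equals $\delta x$ for some $x\in\mathscr H$. This $x$ has residue $\pm b$ at $Y_i$ and is unramified at the other components. It lies in $\mathscr H^\circ$ by Theorem 3.1.

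Next let $c\in H^1_f(F,V)$. By (G2) we may assume $\ell=p$, and $c$ annihilates $H^1_g(F,W)$. By (S2), $c$ is then a functional on $\mathrm{Fil}^1H^3(X,\mathbb Q_p(1))$ that vanishes on $\mathrm{Fil}^1\cap\operatorname{Im}j^*$. Extend it to a functional on $H^3(X,\mathbb Q_p(1))$ that vanishes on $\operatorname{Im}j^*$. By duality we get $x\in\mathscr H$ with $\psi(x)=c$ and $\delta x=0$. Hence $\rho_{Y_i}(c)=0$ for all $i$.

For a general surface, choose $f$ adapted to $y$, and a component $Y_i'$ above $y$. By (2.1), both $f^*$ and $f_*$ preserve $\mathscr H^\circ$. The vanishing on $H^1_f$ follows by applying $f^*$. Given $b_0\in B_y$, construct $x$ on $X'$ as above from $b=\mathrm{res}\,b_0$. Then $\partial_yf_*x=\pm[\kappa(Y_i'):\kappa(y)]\,b_0$, so $\rho_y$ is surjective. $\square$

## 4. Finiteness results

### 4.1. The defect formula

We return to the number field $k$, in case (R) or (A). The local maps $\rho_y$ combine to give
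$$\rho:H^1_g(k,V)\longrightarrow\prod_{y\in\mathscr V}B_y.$$

**Theorem 4.1.** *The image of $\mathrm{reg}$ lies in $H^1_g(k,A)_{\rm Div}$. In $\mathbb N\cup\{\infty\}$ we have*
$$\operatorname{crk}\frac{H^1_g(k,A)_{\rm Div}}{\operatorname{Im}(\mathrm{reg})}=\operatorname{crk}\mathrm{CH}^2(X)\{p\}+\operatorname{crk}H^3_{\rm ur}(K,X)+\operatorname{rank}\rho .$$

Fix a nonempty open set $U_0\subset\operatorname{Spec}\mathfrak o_k[1/p]$ over which $X$ has a smooth projective model, with closed fibres $Y_v$. In case (R) we use the given model.

We first deduce Theorem 1.2.

*Proof of Theorem 1.2.* The quotient on the left is divisible. So **H1\*** is equivalent to **F1**, **F2** and $\rho=0$. Condition **T** gives $\rho=0$, which proves (2).

If $\rho=0$, then Proposition 3.2 and (G3) give
$$\sum_{v\in U_0}\dim V_p\mathrm{Br}(Y_v)\le\dim H^1_f(k,W)<\infty.$$
This completes the proof of (1). $\square$

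### 4.2. Three lemmas

Put $H=H^3(X,\Lambda(2))$. Let $H_{\mathscr V}\subset H$ be the subgroup of classes unramified at all $y\in\mathscr V$. Let $U$ run over the nonempty open subsets of $U_0$, and put
$$\mathbf H=\varinjlim_UH^3(\mathscr X_U,\mathbb Q_p(2)).$$
Let $\mathbf H_{\mathscr V}\subset\mathbf H$ be the subspace of classes unramified at all $y\in\mathscr V$. We write $\pi$ for the maps induced by $\mathbb Q_p\to\Lambda$.

By weights and Deligne's criterion there is an exact sequence
$$0\to H^2(U,H^1(2))\to H^3(\mathscr X_U,\mathbb Q_p(2))\xrightarrow{\ \psi\ }H^1(U,V)\to0.$$
A class on $\mathscr X_U$ is unramified at every vertical valuation above $U$, since such a valuation has a centre on $\mathscr X_U$.

**Lemma 4.2.** $\psi(\mathbf H_{\mathscr V})=\operatorname{Ker}\rho$.

*Proof.* Let $x\in\mathbf H_{\mathscr V}$. By Theorem 3.1, each localization $x_v$ lies in $\mathscr H_v^\circ$. So $\psi(x)$ lies in $H^1_g(k,V)$ and is killed by $\rho$.

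Conversely, lift $c\in\operatorname{Ker}\rho$ to a class $x$ on some $\mathscr X_U$. By Poitou–Tate duality, the map
$$H^2(U,H^1(2))\to\bigoplus_{v\notin U}H^2(k_v,H^1(2))$$
is onto, because $H^1(2)^\vee$ has weight $1$. By Theorem 3.1 (2), we can therefore choose $x$ with $x_v\in\mathscr H_v^\circ$ for all finite places $v\notin U$. Then $x\in\mathbf H_{\mathscr V}$. $\square$

**Lemma 4.3.** *The group $\pi(\mathbf H_{\mathscr V})$ has finite index in $H_{\mathscr V}$.*

*Proof.* Call a system $(M_U)$ of cofinitely generated groups *good* if there is $U_1$ such that $\operatorname{Coker}(M_{U_1}\to M_U)$ is divisible for all $U\subset U_1$.

The kernels of compatible maps from a good system to a fixed cofinitely generated group again form a good system (cf. [SS, Sublemma 2.4.5]). Indeed, the images eventually increase with divisible quotients, and their corank is bounded, so they stabilize. From then on, the kernels have the same transition cokernels as the $M_U$.

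Let $v\in U_0$, and let $x\in H$ be unramified at the generic point of $Y_v$. This means that its residue in $H^2(Y_v,\Lambda(1))$ lies in $\mathrm{Pic}(Y_v)\otimes\Lambda$. The residue then vanishes Zariski locally on $Y_v$. So $x$ extends to the local ring of every point of $Y_v$, and it is unramified at all valuations above $v$.

Let $H'(U)\subset H^3(\mathscr X_U,\Lambda(2))$ consist of the classes unramified above $U_0$. By the previous paragraph, localization gives an exact sequence
$$H^3(\mathscr X_{U_0},\Lambda(2))\to H'(U)\to\bigoplus_{v\in U_0\setminus U}\mathrm{Pic}(Y_v)\otimes\Lambda\to H^4(\mathscr X_{U_0},\Lambda(2)).$$
Hence $(H'(U))$ is good.

Let $H(U)\subset H'(U)$ be the preimage of $H_{\mathscr V}$. It is the kernel of a map to a fixed quotient of the cofinitely generated group $\bigoplus_{v\notin U_0}H^3(X_{k_v},\Lambda(2))$. So $(H(U))$ is good too. It follows that $\varinjlim H(U)/H(U)_{\rm Div}$ is finite.

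Finally, $H_{\mathscr V}=\varinjlim H(U)$, and each $H(U)_{\rm Div}$ maps into $\pi(\mathbf H_{\mathscr V})$. $\square$

**Lemma 4.4.** *The group $H_{\mathscr V}\cap\mathrm{Fil}^2H$ has finite exponent.*

*Proof.* Put $J=H^1(\overline X,\Lambda(2))_{\rm Div}$. Up to groups of finite exponent, $\mathrm{Fil}^2H$ is the image of $H^2(k,J)$. For $p=2$, the real places add only groups killed by $2$.

By Jannsen's theorem [Ja, §4, Theorem 4], we have $H^2(k,J)\simeq\bigoplus_vH^2(k_v,J)$. Almost all summands vanish, by duality and weights. So $H^2(k,J)$ is cofinitely generated, with
$$V_pH^2(k,J)=\bigoplus_v\mathrm{Fil}^2\mathscr H_v.$$
By Theorem 3.1 (2) and (3), no nonzero element of this space is unramified at all $y\in\mathscr V$. So the preimage of $H_{\mathscr V}$ in $H^2(k,J)$ is finite. $\square$

### 4.3. Proof of Theorem 4.1

Let $N$ be the kernel of $H\to H^3(K,\Lambda(2))$, and let $R\subset N$ be the image of $\mathrm{CH}^2(X,1)\otimes\Lambda$. The Merkurjev–Suslin theorem gives $N/R=\mathrm{CH}^2(X)\{p\}$ [SS, (3.3.1)]. By definition, $H_{\mathscr V}/N=H^3_{\rm ur}(K,X)$.

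Since $R$ is divisible, Lemma 4.3 shows that $R\subset\pi(\mathbf H_{\mathscr V})$ and that
$$\operatorname{crk}\big(\pi(\mathbf H_{\mathscr V})/R\big)=\operatorname{crk}\mathrm{CH}^2(X)\{p\}+\operatorname{crk}H^3_{\rm ur}(K,X).$$

We have $\psi(R)=\operatorname{Im}(\mathrm{reg})$. By Lemmas 4.2 and 4.4, $\psi$ induces a surjection of divisible groups
$$\pi(\mathbf H_{\mathscr V})/R\longrightarrow\pi(\operatorname{Ker}\rho)/\operatorname{Im}(\mathrm{reg})$$
whose kernel has finite exponent. Each of these groups is then a quotient of the other, so their coranks agree.

By (G1), it remains to show that
$$Q=\pi(H^1_g(k,V))/\pi(\operatorname{Ker}\rho)$$
has corank equal to the rank of $\rho$. The group $Q$ is a quotient of $\operatorname{Im}\rho$, which gives one inequality.

For a finite set $\Sigma$ of places, let $\rho_\Sigma$ be the part of $\rho$ above $\Sigma$. The kernel of $H^1(k_v,V)\to H^1(k_v,A)$ is finitely generated over $\mathbb Z_p$, and hence so is $\rho_\Sigma(\operatorname{Ker}\pi)$. Thus $Q$ has the quotient $\operatorname{Im}\rho_\Sigma/\rho_\Sigma(\operatorname{Ker}\pi)$, whose corank is $\operatorname{rank}\rho_\Sigma$. Letting $\Sigma$ grow gives the other inequality. $\square$

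## 5. Necessity of the Tate conjecture

The group $H^1_f(k,W)$ obstructs the globalization of local residues. It is conjectured to vanish, but this is not known. We remove the obstruction by twisting.

**Key Lemma 5.1.** *Let $k$ be totally imaginary, and let $S$ be a finite set of finite places. There is a character $\chi:G_k\to\overline{\mathbb Q}_p^\times$ of finite order, trivial on $G_{k_v}$ for all $v\in S$, such that $H^1_f(k,W\otimes\chi)=0$.*

We admit this lemma for the rest of the section.

*Proof of Theorem 1.3.* Theorem 1.2 gives (b)$\Rightarrow$(a). It also shows that (a) implies **F1** and **F2** over every $k'$.

Assume (a). Let $y$ be a vertical valuation above a place $v$. Suppose either that $d=2$, or that $v\nmid p$ and $y$ is the generic point of a smooth projective reduction. It suffices to show that $B_y=0$, since the same argument applies over every finite extension of $k$.

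We may assume that $k$ is totally imaginary, after a quadratic extension split at $v$. Take $\chi$ from the key lemma with $S=\{v\}$. By (G3), the group $H^1_g(k,V\otimes\chi^{-1})$ surjects onto $H^1_g/H^1_f$ at $v$.

Let $k'$ be the cyclic extension cut out by $\chi$. It has a place $w\mid v$ with $k'_w=k_v$. Restricting to $k'$ shows that
$$H^1_g(k',V)\longrightarrow H^1_g(k_v,V)/H^1_f(k_v,V)$$
is surjective. By Proposition 3.2, the map $\rho_y:H^1_g(k',V)\to B_y$ is then surjective. It is also zero, by **H1\*** for $X_{k'}$ and Theorem 4.1 in case (A). Hence $B_y=0$. $\square$

*Proof of Corollary 1.4.* (1) By [Mo, Theorem 4.3], it suffices to treat a smooth projective geometrically connected surface $Z$ over a finite field $\mathbb F$. It is birational to a hypersurface $g=0$ in $\mathbb A^3$, with $g$ absolutely irreducible.

Choose a number field $k$ with a place of residue field $\mathbb F$. Lift $g$ to a polynomial $\tilde g$ over $\mathfrak o_k$ of the same degree. Then $\tilde g$ is absolutely irreducible. Let $X$ be a smooth projective model of the surface $\tilde g=0$.

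The generic point of $g=0$ defines a vertical valuation of $k(X)$ with residue field $\mathbb F(Z)$. Theorem 1.3 gives $V_p\mathrm{Br}(Z)=0$, which is the Tate conjecture for $Z$.

(2) This follows from (1) and Theorem 1.2. $\square$

## 6. Proof of the key lemma

We use only three properties of $W$. It is geometric, it is pure of weight $0$ at all finite places, and its Hodge–Tate weights lie in $\{-1,0,1\}$.

Enlarge $S$ so that it contains the places above $p$ and those where $W$ ramifies, and so that $\mathrm{Pic}(\mathfrak o_{k,S})=0$.

### 6.1. Step 1: a first twist

We use the following consequence of class field theory.

**Lemma 6.1.** *Let $N\ge1$, and let $q\notin S$ be a place prime to $N$ that splits completely in $k(\mu_N,(\mathfrak o_{k,S}^\times)^{1/N})$. Then there is a character $G_k\to\mathbb Z/N$ that is unramified outside $q$, trivial on $G_{k_v}$ for $v\in S$, and surjective on the inertia group at $q$.*

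*Proof.* The ray class group modulo $q$ of $\mathfrak o_{k,S}$ is the quotient of $\kappa(q)^\times$ by the image of $\mathfrak o_{k,S}^\times$. The hypothesis says that $N$ divides $|\kappa(q)^\times|$ and that this image consists of $N$-th powers. $\square$

Choose a prime $m\ne p$. The lemma gives a character $\chi_0$ of order $m$, trivial on $G_{k_v}$ for $v\in S$ and ramified at one place $q_0\notin S$. Choose a pro-$m$ element $g_0$ of the inertia group at $q_0$ with $\zeta:=\chi_0(g_0)\ne1$. It acts trivially on $W$ and on $\mu_{p^\infty}$. Add $q_0$ to $S$, and write $G_S$ for the Galois group of the maximal extension unramified outside $S$.

Take a finite extension $E/\mathbb Q_p$, with ring of integers $O$, over which the Jordan–Hölder constituents of $W\otimes\chi_0$ are absolutely irreducible. Let $\Pi$ be one of them. The element $g_0$ acts on $\Pi$ by $\zeta$ and on $\Pi^\vee$ by $\zeta^{-1}$, and $\zeta-1$ is a unit of $O$.

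*The representation $\Pi$ is pure of weight $0$ at every finite place.* The determinant of a subrepresentation $W'$ of $W\otimes\chi_0$ comes from an algebraic Hecke character, so it has weight $0$ everywhere. The monodromy maps $\mathrm{gr}_iW'\to\mathrm{gr}_{-i}W'$ are injective for $i\ge0$. The condition on the determinant forces them to be bijective. So subrepresentations are pure, and hence so are subquotients.

Choose a stable lattice $M\subset\Pi$, and put $M^\vee=\mathrm{Hom}_O(M,O(1))$. For $v\in S$ let $L_v=H^1_g(k_v,\Pi)$. Let
$$P\subset H^1(G_S,M),\qquad P'\subset H^1(G_S,M^\vee)$$
be the submodules defined by the local conditions $L_v$ and $L_v^\perp$. They are free, because of the action of $g_0$.

By (G2) and the Greenberg–Wiles formula,
$$\operatorname{rank}P-\operatorname{rank}P'=\sum_{v\mid p}\dim_E\big(D_{{\rm dR},v}(\Pi)/\mathrm{Fil}^0\big)-\tfrac12[k:\mathbb Q]\dim\Pi.$$
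There are $[k:\mathbb Q]\dim\Pi$ labelled Hodge–Tate weights. They lie in $\{-1,0,1\}$, and their sum is zero because $\det\Pi$ has weight $0$. So at most half of them contribute to the first sum. Hence
$$\operatorname{rank}P\le\operatorname{rank}P'.\tag{6.1}$$

### 6.2. Step 2: the auxiliary prime

Let $G_\infty\subset G_S$ be the subgroup acting trivially on $\mu_{p^\infty}$ and on all the constituents. The element $g_0$ is central in $G_S/G_\infty$. Hence $H^1(G_S/G_\infty,\Pi)=0$, and likewise for $\Pi^\vee$. So nonzero elements of $P\otimes E$ and $P'\otimes E$ restrict to nonzero homomorphisms on $G_\infty$.

Evaluation at the elements of $G_\infty$ spans a $G_S$-submodule of
$$\mathrm{Hom}_O(P,\Pi)\oplus\mathrm{Hom}_O(P',\Pi^\vee).$$
The representations $\Pi$ and $\Pi^\vee$ are absolutely irreducible and not isomorphic. A proper submodule would therefore vanish at a nonzero element of $P\otimes E$ or $P'\otimes E$. So this submodule is everything.

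It follows that the forms
$$\beta_{g,h}(c,c')=\langle c(h),c'(g)\rangle-\langle c(g),c'(h)\rangle\qquad(g,h\in G_\infty)$$
span the space of all bilinear forms on $P\times P'$ over $E$.

By (6.1), having zero kernel in $P$ is a nonempty Zariski open condition on such a form. Integral points are Zariski dense in affine space, and $\beta_{g,h}$ is additive in $g$. So there is a finite sum
$$\beta=\sum_s\beta_{g_s,h_s}$$
that has zero kernel in $P$ for all constituents at once. Put
$$\gamma=\prod_s[g_s,h_s],\qquad \sigma=g_0\gamma.$$

Represent each element of $P$ and $P'$ by the unique cocycle that vanishes at $g_0$. For $c\in P$ and $c'\in P'$, the class of $c\cup c'$ in $H^2(G_S,O(1))$ is locally trivial. It is therefore zero, since $\mathrm{Pic}(\mathfrak o_{k,S})=0$. Choose continuous cochains $\nu=\nu_{c,c'}$, bilinear in $(c,c')$, with $d\nu=c\cup c'$.

On $G_\infty$ we have $\nu(gh)=\nu(g)+\nu(h)-\langle c(g),c'(h)\rangle$. This gives $\nu(\gamma)=\beta(c,c')$. On the pro-$m$ group generated by $g_0$, the cochain $\nu$ is a homomorphism to a pro-$p$ group, so $\nu(g_0)=0$. Hence
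$$c(\sigma)=0,\qquad c'(\sigma)=0,\qquad \nu(\sigma)=\beta(c,c').\tag{6.2}$$

Now fix $n\ge1$. Both $g_0$ and $\gamma$ act trivially on $k(\mu_{p^n},(\mathfrak o_{k,S}^\times)^{1/p^n})$. Choose a finite quotient of $G_S$ through which the following factor: the action on this field and, for every constituent, the action on $M/p^n$ and all $c,c',\nu$ modulo $p^n$.

By Chebotarev's theorem there is a place $q\notin S$ whose Frobenius is $\sigma$ in this quotient. Lemma 6.1 gives a character
$$\Psi:G_k\to\Delta:=\mathbb Z/p^n,$$
trivial on $G_{k_v}$ for $v\in S$ and totally ramified at $q$.

### 6.3. Step 3: control along $\Delta$

Put $D=\Pi/M$ and $\mathscr D=\mathrm{Map}(\Delta,D)$, with the Galois action
$$(g\phi)(u)=g\,\phi(u-\Psi(g)).$$
Define an operator $T$ by $(T\phi)(u)=\phi(u+1)-\phi(u)$.

For $v\in S$ we have $H^1(k_v,\mathscr D)=\mathrm{Map}(\Delta,H^1(k_v,D))$. Let
$$Z\subset H^1(G_{S\cup\{q\}},\mathscr D)$$
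be the group of classes all of whose components at each $v\in S$ lie in the image of $L_v$. Let $Z_0\subset H^1(G_S,D)$ be defined by the same local conditions. The group $Z_0$ does not depend on $n$ or $q$, and $(Z_0)_{\rm Div}=P\otimes E/O$.

The element $g_0$ acts on $\mathscr D$ by $\zeta$. So no subquotient of $\mathscr D$ has invariants, and $H^1$ is left exact on these subquotients. Frobenius at $q$ acts on $D[p]$ and $D[p](-1)$ by $\zeta$, so $H^1(k_q,D)=0$. These two facts give
$$Z[T]=Z_0.$$

**Lemma 6.2.** *There is an integer $a$, independent of $n$, such that $p^aT$ kills $Z[T^2]$.*

*Proof.* Choose $e$ with $p^eZ_0=(Z_0)_{\rm Div}$, and let $z\in Z[T^2]$. Then
$$0=((1+T)^{p^n}-1)z=p^nTz,$$
so $p^nz\in Z_0$. Choose $z'\in Z_0$ with $p^{n+e}z=p^nz'$, and put $z_1=p^ez-z'$. Then $z_1$ is killed by $p^n$ and by $T^2$. Moreover $Tz_1=p^eTz$ lies in $(Z_0)_{\rm Div}[p^n]=P/p^n$. Let $c\in P$ represent it.

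By left exactness, $z_1$ is represented by a cocycle with values in $\mathscr D[p^n,T^2]$. This is the module of affine functions $\Delta\to M/p^n$. After changing the cocycle by a coboundary, we can write it as
$$g\longmapsto\big(u\mapsto c_1(g)+u\,c(g)\big).$$
The cocycle condition then reads $dc_1=\Psi\cup c$.

For $c'\in P'$, it follows that
$$\xi=c_1\cup c'+\Psi\cup\nu_{c,c'}$$
is a $2$-cocycle of $G_{S\cup\{q\}}$ with values in $O/p^n(1)$. We compute its local invariants.

- At $v\in S$ the character $\Psi$ vanishes. So $c_1$ is a local cocycle whose class in $H^1(k_v,D)$ comes from $L_v$. It is orthogonal to $c'$, so the invariant is zero.
- At $q$, the cocycles $c$ and $c'$ vanish identically modulo $p^n$, by (6.2). So $\nu$ is an unramified homomorphism there, with value $\beta(c,c')$ on Frobenius. Since $\Psi$ is totally ramified, the invariant is a unit times $\beta(c,c')$.
- At all other places the invariant is zero.

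Global reciprocity gives $\beta(c,c')\equiv0\pmod{p^n}$ for all $c'\in P'$.

The map $\beta:P\to\mathrm{Hom}_O(P',O(1))$ is injective and independent of $n$. Let $p^b$ kill the torsion of its cokernel. Then $p^bc\in p^nP$, so $p^{b+e}Tz=0$. $\square$

### 6.4. Step 4: conclusion

Let $\mathscr Z$ be the Pontryagin dual of $Z$, viewed as a $\mathbb Z_p[[T]]$-module. Since $\mathscr Z/T\mathscr Z$ is dual to $Z_0$, the module $\mathscr Z$ has $r$ generators, with $r$ independent of $n$.

The dual of Lemma 6.2 is the inclusion $p^a\,T\mathscr Z\subset T\cdot T\mathscr Z$. By the determinant trick, $T\mathscr Z$ is killed by a power series $f\in\mathbb Z_p[[T]]$ with $f(0)=p^{ar}$.

Suppose that a character of $\Delta$ of order $p^i$, with $i\ge1$, occurs in $\mathscr Z\otimes\overline{\mathbb Q}_p$. Then the cyclotomic polynomial $\Phi_{p^i}(1+T)$ divides $f$. These polynomials are distinct primes of $\mathbb Z_p[[T]]$ with constant term $p$. So this happens for at most $ar$ values of $i$.

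Take $n$ larger than the sum of the numbers $ar$ over all constituents. Then there is $i$ with $1\le i\le n$ such that no character of order $p^i$ occurs for any constituent. Let $\chi_1$ be a character of $\Delta$ of that order, viewed as a character of $G_k$ through $\Psi$.

For a representation $\Pi'$, let $\mathrm{Sel}(\Pi')$ be the group of classes in $H^1(G_{S\cup\{q\}},\Pi')$ that lie in $H^1_g$ at all $v\in S$. The space $V_pZ\otimes_E\overline{\mathbb Q}_p$ is the direct sum of the groups $\mathrm{Sel}(\Pi\otimes\chi')$ over the characters $\chi'$ of $\Delta$. Hence $\mathrm{Sel}(\Pi\otimes\chi_1)=0$ for every constituent $\Pi$.

Put $\chi=\chi_0\chi_1$. The functor $\mathrm{Sel}$ is left exact on the subquotients of $W\otimes\chi$. Indeed, these have no invariants, and a subrepresentation of a de Rham extension is de Rham. Therefore
$$H^1_f(k,W\otimes\chi)\subset\mathrm{Sel}(W\otimes\chi)=0.$$
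The character $\chi$ is trivial on $G_{k_v}$ for every $v$ in the original set $S$. This proves Key Lemma 5.1, and with it Theorem 1.3 and Corollary 1.4. $\square$
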